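\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thm}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nm}{\operatorname{N}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\bA}{\mathbf A}
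\newcommand{\bE}{\mathbf E}

\title{Estimating class numbers over arbitrary $\Zp\rtimes\Zp$-extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Non-commutative Iwasawa theory, class numbers, Sen theory}
\subjclass[2020]{11R29 (primary), 11R23 (secondary)}

\begin{document}

\begin{abstract}
Let $p$ be odd and let $A_n$ be the $p$-class group of the $n$-th layer of a non-abelian $\Zp\rtimes\Zp$-extension with finitely many ramified primes. With no further hypothesis, we prove that $\log_p\#(A_n/p^n)=\mu p^{2n}+\lambda np^n+O(p^n)$ for an explicit integer $\lambda$. When the ramified primes are finitely decomposed, we give a necessary and sufficient condition for $\#A_n$ to obey the same formula. Under a finite generation condition we sharpen it to $\log_p\#A_n=\mu p^{2n}+\lambda np^n+\kappa p^n+O(n)$. This is the non-commutative form of Monsky's refined formula. Its error term is optimal, and it answers a question of Liang and Lim in dimension two.
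\end{abstract}
\maketitle

\section{Introduction}

\subsection{Setup and notation}
Let $p$ be an odd prime and $K$ a number field. Let $K_\infty/K$ be a Galois extension, unramified outside a finite set, with non-abelian group $G=H\rtimes\Gamma$, where $H\cong\Gamma\cong\Zp$. Choose topological generators $h\in H$ and $\gamma\in\Gamma$. Then $\gamma h\gamma^{-1}=h^q$ with $1\le s:=v(q-1)<\infty$, where $v(p)=1$.

Put $H_m=H^{p^m}$, $\Gamma_n=\Gamma^{p^n}$ and $G_n=H_n\Gamma_n$. Let $K_{n,m}$ be the fixed field of $H_m\Gamma_n$ and $A_n$ the $p$-class group of $K_{n,n}$. Writing $\ell$ for length over $\Zp$, we set
\[
e_n=\ell(A_n),\qquad \tilde e_n=\ell(A_n/p^n).
\]
Let $\Lambda(\cdot)$ denote the Iwasawa algebra over $\Zp$, and put $\Lambda=\Lambda(G)$, $\Omega=\Lambda/p$. The Galois group $\X$ of the maximal unramified abelian pro-$p$ extension of $K_\infty$ is finitely generated over $\Lambda$ \cite[Proposition~3.1]{perbet}. For a finitely generated module $M$, we write $M(p)$ for its $p$-power torsion and $\mu(M)=\sum_i\rank_\Omega p^iM(p)/p^{i+1}M(p)$. The letters $c,c'$ denote integers that are independent of $m$ and $n$ and may change from line to line.

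\subsection{Main results}
For $\Zp^2$-extensions, Cuoco and Monsky \cite{CM} proved that $e_n=\mu p^{2n}+\lambda np^n+O(p^n)$, and Monsky \cite{monsky} replaced the error by $\kappa p^n+O(n)$. Venjakob \cite[\S8]{venjakobW} asked for a non-commutative analogue. When $\X$ is torsion, Perbet's theorem \cite{perbet} gives $\tilde e_n=\mu(\X)p^{2n}+O(np^n)$. Suppose that $\X/\X(p)$ is finitely generated over $\Lambda(H)$, of rank $\tau$. Then the error is at most $\tau np^n+O(p^n)$, by Lei \cite[Corollary~6.2]{lei} when $K$ has one prime above $p$ and it is totally ramified, and by Lim \cite{lim} in general. Tateno \cite{tateno} has bounds for certain $p$-torsion modules.

In \S\ref{S:modules} we attach an integer $\lambda(M)\ge0$ to every finitely generated torsion $\Lambda$-module. Our first result determines the second term, with no hypothesis on $\X$ or on the primes above $p$.

\begin{thm}[Theorem~\ref{thm:A}]
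The module $\X$ is torsion and
\[
\tilde e_n=\mu(\X)p^{2n}+\lambda(\X)np^n+O(p^n).
\]
\end{thm}

To describe $\lambda$, let $V_m=\X\otimes_{\Lambda(H)}\QQ_p(\zeta_{p^m})$, where $h\mapsto\zeta_{p^m}$. We show that the eigenvalues $\alpha_{m,i}$ of $\gamma^{p^m}$ on $V_m$ tend to limits $\alpha_i$. Each $\alpha_i$ that is a root of unity contributes the reciprocal of its order to $\lambda$. One further term measures the failure of $\X/\X(p)$ to be finitely generated over $\Lambda(H)$.

For the whole class group we use the following conditions.
\begin{itemize}
\item[(W)] The numbers $p^{-m}\log\alpha_{m,i}$ stay away from $0$ as $m\to\infty$.
\item[(FG)] $\X/\X(p)$ is finitely generated over $\Lambda(\langle g\rangle)$ for every $g\in G\setminus H$.
\item[(FD)] Every ramified prime is finitely decomposed in $K_\infty$.
\end{itemize}
Condition (FG) holds exactly when no $\alpha_i$ is a root of unity (Proposition~\ref{prop:criterion}), so it implies (W). Condition (FD) follows from the ramification hypotheses of \cite{lei}.

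\begin{thm}[Theorem~\ref{thm:B}]
If \emph{(W)} holds, then $e_n=\mu(\X)p^{2n}+\lambda(\X)np^n+O(p^n)$. Under \emph{(FD)}, this formula is equivalent to \emph{(W)}.
\end{thm}

\begin{thm}[Theorem~\ref{thm:C}]
If \emph{(FG)} and \emph{(FD)} hold, then there is a real number $\kappa$ with
\[
e_n=\mu(\X)p^{2n}+\lambda(\X)np^n+\kappa p^n+O(n).
\]
\end{thm}

Liang and Lim \cite[\S1]{LL} asked whether, in Lei's setting, $e_n=\kappa p^n+O(n)$ when $\X$ is a finitely generated torsion $\Lambda(H)$-module. (This is the case $r=1$ of their question.) Such an $\X$ satisfies (FG), so the answer is yes.

When $\X$ is finitely generated over $\Lambda(H)$, the formula $e_n=\tau np^n+O(p^n)$ is asserted in \cite[Corollary~5.3]{lei} and in \cite{LL}. In that case $\lambda\le\tau$, with equality only if every $\alpha_i$ is $1$. The example of \S\ref{S:example}, which shows that our error term $O(n)$ is optimal, also shows that this assertion needs amending. We do not use it.

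We have not been able to decide whether (W) holds for every extension of number fields. It can fail for abstract modules (Remark~\ref{rk:weights}), so a proof would need arithmetic input. Without (W), we obtain the two-term formula for $e_n$ only as a lower bound.

For free $\Lambda(H)$-modules, the convergence of the characteristic polynomials on $V_m$ is due to Asvin \cite{asvin}; see also Kato's congruences \cite{kato}. We need each eigenvalue to converge at the full rate, even towards a multiple root. We prove this with the normalized traces of Tate \cite{tate}, used in the manner of Sen \cite{sen}.

\section{Preliminary results}

\subsection{The Iwasawa algebra}
Write $\Lambda(H)=\Zp[[T]]$ with $T=h-1$. Put $\omega_m=h^{p^m}-1$, $\Phi_m=\omega_m/\omega_{m-1}$ and $d_m=p^{m-1}(p-1)$. Conjugation by $\gamma$ multiplies each of $T,\omega_m,\Phi_m$ by a unit, so their kernels and images on a $\Lambda$-module are submodules. Let $F_m=\QQ_p(\zeta_{p^m})$ and $\epsilon_m=\zeta_{p^m}-1$, for compatible roots of unity. We identify $\Lambda(H)/\Phi_m$ with the integers $\cO_m$ of $F_m$, and $\Gamma$ with $\Gal(F_\infty/F_s)$. We write $\nu_j(g)=\sum_{0\le i<p^j}g^i$.

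We have
\begin{equation}\label{eq:power}
(h^x\gamma^y)^{p^j}=h^{xz}\gamma^{yp^j},\qquad z=\nu_j(q^y),\quad v(z)=j.
\end{equation}
Since $\Phi_{n+1}\equiv p\pmod{\omega_n}$, induction on $n>m_0$ gives
\begin{equation}\label{eq:bezout}
p^{n-m_0}\in\sum_{m_0<m\le n}(\Psi/\Phi_m)\Lambda(H),\qquad\text{where }\Psi=\omega_n/\omega_{m_0}.
\end{equation}

The rings $\Lambda$ and $\Omega$ are Auslander regular local domains of dimensions $3$ and $2$, and $\mu$ is additive on finitely generated torsion modules \cite{venjakob}. Taking Euler characteristics of finite free resolutions over $\Lambda$ and $\Omega$ gives
\begin{equation}\label{eq:euler}
\rank_{\Lambda(\Gamma)}M/\omega_m=\rank_{\Lambda(\Gamma)}M[\omega_m],\qquad
\mu_\Gamma(P/\Phi_m)=d_m\,\mu(P).
\end{equation}
Here $M$ is finitely generated and torsion, $P=P(p)$ is finitely generated with $P[\Phi_m]=0$, and $\mu_\Gamma$ is the classical $\mu$-invariant.

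\subsection{Torsion modules}
From now on all $\Lambda$-modules are finitely generated.

\begin{lemma}\label{lem:modp}
Let $N$ be a torsion $\Omega$-module and $r(N)=\rank_{\Fp[[\Gamma]]}N[T^\infty]$. Choose $a\ge1$ with $N[T^a]=N[T^\infty]$. Then $T^aN$ is free of finite rank over $\Fp[[T]]$, and $N/T^a$ has $\Fp[[\Gamma]]$-rank $r(N)$. The function $r$ is additive and vanishes exactly on the modules finitely generated over $\Fp[[T]]$. Finally, $\ell(N_{G_n})=O(p^n)$.
\end{lemma}
\begin{proof}
The module $N'=N/N[T^\infty]$ has no $T$-torsion, so each of its elements is killed by some $f\notin T\Omega$. Thus $N'/T$ is torsion over $\Fp[[\Gamma]]$, hence finite. By Nakayama's lemma, $T^aN\cong N'$ is free of finite rank over $\Fp[[T]]$. A subquotient of $N'$ killed by a power of $T$ is finite, and the assertions about $r$ follow. The last estimate holds for $T^aN$ and for $N/T^a$.
\end{proof}

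\begin{lemma}\label{lem:mu}
If $P=P(p)$, then $\ell(P_{G_n})=\mu(P)p^{2n}+O(p^n)$.
\end{lemma}
\begin{proof}
This is known (see \cite{perbet,lim}). An $\Omega$-module has a free submodule with torsion quotient, so Lemma~\ref{lem:modp} and right exactness give the upper bound. For the lower bound, apply the upper bound to the kernel of a surjection $(\Lambda/p^a)^j\to P$.
\end{proof}

For a torsion $\Lambda$-module $M$, put
\[
\tilde M=M/M(p),\qquad \bar M=\tilde M/p,\qquad M_m=M/\Phi_mM,\qquad V_m=M_m[1/p].
\]
Each element of $\tilde M$ is killed by some $f\notin p\Lambda$, so $\bar M$ is torsion over $\Omega$.

\begin{lemma}\label{lem:lattice}
Suppose that $M=\tilde M$. Choose $a$ for $\bar M$ as above, and let $k$ be the rank of $T^a\bar M$. If $d_m>a$, then $L_m=T^aM_m$ is free of rank $k$ over $\cO_m$, and
\[
M_m/L_m=\bar M/T^a,\qquad L_m/T^{d_m-a}=T^a\bar M/T^{d_m}\bar M.
\]
\end{lemma}
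\begin{proof}
We have $\Phi_m=T^{d_m}+pu$ with $u\in\Lambda(H)^\times$, which gives both equalities. It remains to see that $L_m[T]=0$. Suppose that $T^{a+1}x=\Phi_my$ in $M$, and put $x'=x-T^{d_m-a-1}y$. Then $T^{a+1}x'=puy$, so $T^ax'=pz$ for some $z$, by the choice of $a$. Hence $Tz=uy$ and $T^ax=pz+T^{d_m-1}y=\Phi_mu^{-1}z$.
\end{proof}

\section{Interlude: semilinear operators over cyclotomic fields}\label{S:sen}

Let $E/\QQ_p$ be finite and $E_m=EF_m$. Take $t\ge0$ such that restriction identifies $\Gal(E_\infty/E_b)$ with $\Gamma_t$, where $b=s+t$, and put $\sigma=\gamma^{p^t}$. A \emph{$\sigma$-module} is a finite free module with a bijective $\sigma$-semilinear map, also written $\sigma$. On it, $\gamma^{p^n}$ stands for $\sigma^{p^{n-t}}$. Over $\cO_{E_m}$ this operator is linear once $n\ge m-s$. To \emph{enlarge $E$ and $t$} is to extend scalars and replace $\sigma$ by a power. Constants in this section may depend on $E$, $t$ and the rank, but not on the module.

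Let $\Nm$ and $\Tr$ be the norm and trace from $E_m$ to $E_b$, and let $R=p^{b-m}\Tr$. By \cite[\S3.1, Proposition~6 and the remark on it]{tate}, there is an integer $c_0\ge0$ depending only on $E$ such that, for all large $t$, all $m\ge b$ and all $x\in E_m$,
\begin{equation}\label{eq:tate}
v(x-Rx)\ge v(\sigma x-x)-c_0,\qquad\text{and so}\qquad v(Rx)\ge v(x)-c_0.
\end{equation}
Whenever we enlarge $t$, we arrange that this holds.

\begin{lemma}\label{lem:flag}
One enlargement of $E$ and $t$, depending only on $k$, makes every $\sigma$-module of rank at most $k$ over $\cO_{E_m}$ upper triangular, for all large $m$. If the diagonal entries are $u_i$, the eigenvalues of $\gamma^{p^{m-s}}$ are the $\Nm u_i$.
\end{lemma}
\begin{proof}
Let $Z$ be the centralizer of $\gamma^{p^{m-s}}$ in $\End(L[1/p])$, where $L$ is the module. Conjugation by $\sigma$ defines a semilinear action of $\Gal(E_m/E_b)$ on $Z$, so $Z=Z^\sigma\otimes_{E_b}E_m$. The endomorphisms with a cyclic vector form a Zariski open subset of $Z$, non-empty by the Jordan form. Hence $Z^\sigma$ contains one, say $B$.

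The characteristic polynomial of $B$ is defined over $E_b$. Its roots $\beta_i$ therefore lie in the compositum of the finitely many extensions of $E_b$ of degree at most $k$. Take this field as the new $E$. The kernels of $\prod_{i\le j}(B-\beta_i)$ form a stable full flag, which we intersect with the lattice. The last assertion is clear.
\end{proof}

\begin{lemma}\label{lem:norm}
Assume \eqref{eq:tate}. If $j>b+c_0$ is an integer and $y\in E_m$ has $v(y)\ge p^{j-m}$, then $v(\Nm(1+y)-1)\ge j-b-c_0$.
\end{lemma}
\begin{proof}
Since $p^x\ge x$, for every $l\ge1$ we have
\[
v(\Tr(y^l)/l)\ge m-b-c_0+lp^{j-m}-v(l)\ge j-b-c_0.
\]
Thus the polynomial $\Nm(1+Xy)=\exp\big(-\sum_l(-X)^l\Tr(y^l)/l\big)$ is congruent to $1$ modulo $p^{j-b-c_0}$. Put $X=1$.
\end{proof}

\begin{corollary}\label{cor:inverse}
Given $k$ and $C$, there is $c$ with the following property. If $m$ is large and $L$ is a $\sigma$-module of rank at most $k$ over $\cO_{E_m}$ with $v(\det(\gamma^{p^m}-1))\le C$, then $\sigma-1$ is bijective on $L[1/p]$ and $(\sigma-1)^{-1}L\subset\epsilon_m^{-c}L$.
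\end{corollary}
\begin{proof}
As $(\sigma-1)^{-1}=\nu_j(\sigma)(\sigma^{p^j}-1)^{-1}$, we may enlarge $E$ and $t$. Lemma~\ref{lem:flag} reduces us to an operator $u\sigma$ on $E_m$ with $v(\Nm u-1)\le C$. For $x\ne0$, the element $u\sigma(x)/x$ has norm $\Nm u$. Lemma~\ref{lem:norm} then gives $v(u\sigma x-x)\le v(x)+O(p^{-m})$.
\end{proof}

We write $A^{(p)}$ for the matrix obtained by raising the entries of $A$ to the $p$-th power.

\begin{prop}\label{prop:limit}
Let $0<\delta\le1$. For large $m$, let $A_m\in\GL_k(\cO_{E_m})$ satisfy $v(A_m-A_{m+1}^{(p)})\ge\delta$. The eigenvalues $\alpha_{m,1},\dots,\alpha_{m,k}$ of $\gamma^{p^m}$ on the $\sigma$-module with matrix $A_m$ can be numbered so that
\[
v(\alpha_{m,i}-\alpha_i)\ge m-c
\]
for certain $\alpha_i\in\bar\QQ_p$. The multiset $\{\alpha_i\}$ does not change if the $A_m$ are altered by matrices of valuation at least $\delta$.
\end{prop}
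\begin{proof}
Enlarge $E$ and $t$ so that $U_m=P_m^{-1}A_m\sigma(P_m)$ is upper triangular for some $P_m\in\GL_k(\cO_{E_m})$, and so that $v(\epsilon_b)\le\delta/k$. Let $u_i$ and $u_i'$ be the diagonal entries of $U_m$ and $U_{m+1}$. Put $B=P_m^{-1}P_{m+1}^{(p)}$. The $p$-th power map is a ring homomorphism modulo $p$, so $U'=B^{-1}U_m\sigma(B)$ satisfies $v(U'-U_{m+1}^{(p)})\ge\delta$.

Let $W,W',C$ be obtained from $U_m,U',B$ by multiplying the $(i,j)$ entry by $\epsilon_b^{j-i}$. Then
\[
W\sigma(C)=CW',\qquad W\equiv\operatorname{diag}(u_i),\quad W'\equiv\operatorname{diag}(u_i'^{\,p})\pmod{\epsilon_b}.
\]
Perform Gaussian elimination on $C$, always with a pivot of least valuation. This computes the Smith normal form. It therefore yields chains $I_1\subset\dots\subset I_k$ and $J_1\subset\dots\subset J_k$ such that the $(I_r,J_r)$ minor $z_r$ has least valuation among the minors of size $r$. The $(I_r,J_r)$ entry of the $r$-th exterior power of $W\sigma(C)=CW'$ gives
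\[
\frac{\sigma(z_r)}{z_r}\prod_{i\in I_r}u_i\equiv\prod_{j\in J_r}u_j'^{\,p}\pmod{\epsilon_b}.
\]
Take norms from $E_{m+1}$ to $E_b$. Put $\beta_i=\Nm_{E_m/E_b}u_i$ and $\beta_j'=\Nm_{E_{m+1}/E_b}u_j'$. By Lemma~\ref{lem:norm},
\[
\prod_{i\in I_r}\beta_i^p\equiv\prod_{j\in J_r}\beta_j'^{\,p}\pmod{p^{m-c}}.
\]
Dividing consecutive congruences pairs the $\beta_i^p$ with the $\beta_j'^{\,p}$. As $s\ge1$, it also pairs the eigenvalues $\beta_i^{p^s}$ of $\gamma^{p^m}$ with those of $\gamma^{p^{m+1}}$ modulo $p^{m-c}$. We obtain $k$ Cauchy sequences in $E_b$ with the stated rate. For the last assertion, interleave the two sequences of matrices.
\end{proof}

\begin{prop}\label{prop:trace}
Given $k$ and $c$, there is $c'$ with the following property. Let $L$ be a $\sigma$-module of rank at most $k$ over $\cO_{E_m}$, and let $r\ge\max(0,m-b)$. If every eigenvalue $\beta$ of $\sigma^{p^r}$ has $v(\beta-1)\ge r-c$, then $\nu_r(\sigma)L\subset p^{r-c'}L$. In particular, $(\sigma^{p^r}-1)L\subset p^{r-c'}L$.
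\end{prop}
\begin{proof}
We may assume that $r$ is large and $m=b+r$. Since $\nu_r(\sigma)=\nu_j(\sigma)\nu_{r-j}(\sigma^{p^j})$, we may enlarge $E$ and $t$. Raising $t$ by $j$ lowers both $r$ and $c$ by $j$. So we may assume that $\sigma$ is triangular in a basis $(x_i)$, with diagonal entries $u_i$ such that $\Nm u_i=\xi_i^{p^r}$ and $\xi_i\in1+p^{c_0+1}\cO_{E_b}$. By Hilbert's Theorem~90, multiplying the $x_i$ by scalars of valuation in $[0,1)$ turns the diagonal entries into the $\xi_i$. Below, \emph{bounded} means bounded independently of $L$ and $r$.

Let $Z=\ker R$. If $\xi,\xi'\in1+p^{c_0+1}\cO_{E_b}$ and $z\in Z$, then \eqref{eq:tate} gives
\[
v(\xi\sigma z-\xi'z)=v(\sigma z-z)\le v(z)+c_0.
\]
Thus $\xi\sigma-\xi'$ has a bounded inverse on $Z$.

We construct vectors $y_j$, differing from $x_j$ by a bounded combination of the earlier vectors, such that $\sigma y_j-\xi_jy_j\in\sum_{i<j}E_by_i$. Given the earlier $y_i$, use $R$ to write $\sigma x_j-\xi_jx_j=w_0+w_1$ with bounded $w_0\in\sum_{i<j}E_by_i$ and $w_1\in\sum_{i<j}Zy_i$. On the latter space, $\sigma-\xi_j$ is triangular with bounded entries, so it has a bounded inverse. Take $y_j=x_j-(\sigma-\xi_j)^{-1}w_1$.

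Now multiply $y_j$ by $p^{Cj}$ for a large constant $C$. The matrix $S$ of $\sigma$ then lies in $1+pM_k(\cO_{E_b})$, so $\nu_r(S)$ and $S^{p^r}-1$ are divisible by $p^r$. On $\sum E_by_i$ the operator $\nu_r(\sigma)$ is $\nu_r(S)$. On $\sum Zy_i$ it is $(\sigma-1)^{-1}(S^{p^r}-1)$. The projections to these two summands are bounded, and hence so is $p^{-r}\nu_r(\sigma)$.
\end{proof}

\section{Estimating coinvariants}\label{S:modules}

\subsection{The invariant $\lambda$}
Let $M$ be a torsion $\Lambda$-module, and apply Lemma~\ref{lem:lattice} to $\tilde M$. Let $\bar A(T)$ be the matrix of $\gamma$ on $T^a\bar M$. For large $m$, the matrix of $\gamma$ in a suitable basis of $L_m$ is congruent to $\bar A(\epsilon_m)$ modulo $\epsilon_m^{d_m/2}$. Since $\epsilon_{m+1}^p\equiv\epsilon_m\pmod p$, Proposition~\ref{prop:limit} applies. So the eigenvalues $\alpha_{m,i}$ of $\gamma^{p^m}$ on $V_m$ have limits $\alpha_i$, which are principal units. Define
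\[
\lambda'(M)=r(\bar M),\qquad
\lambda''(M)=\sum_{\alpha_i\in\mu_{p^\infty}}\frac1{\operatorname{order}(\alpha_i)},\qquad
\lambda=\lambda'+\lambda''.
\]
Condition (W) makes sense for $M$.

The number $\lambda''$ is an integer. Indeed, the eigenvalues of $\gamma^{p^{m-s}}$ are the roots of a polynomial over $F_s$. For large $m$, those belonging to limits of order $p^j>1$ are the ones very close to a primitive $p^{s+j}$-th root of unity. By Krasner's lemma their degrees over $F_s$, and hence their number, are divisible by $p^j$.

Let $m_0$ be large and $m_0<m\le n$. If $\alpha_i$ is not a root of unity, then $\log\alpha_{m,i}\to\log\alpha_i\ne0$. Together with Proposition~\ref{prop:limit}, this gives
\begin{equation}\label{eq:types}
v(\alpha_{m,i}^{p^{n-m}}-1)\ 
\begin{cases}
\le n-m+c&\text{if }\alpha_i^{p^{n-m}}\ne1,\\
=n-m+v(\log\alpha_{m,i})\ge n-c&\text{if }\alpha_i^{p^{n-m}}=1.
\end{cases}
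\end{equation}
The two kinds of eigenvalue of $\gamma^{p^n}-1$ have different valuations, so they split $V_m$ into two $G$-stable $F_m$-subspaces. Let $V_{m,n}$ be the one of the second kind, and $k_{n-m}$ its dimension. We record that
\begin{equation}\label{eq:sums}
\sum_{m_0<m\le n}d_mk_{n-m}=\lambda''p^n+O(1),\qquad\sum_{m\le n}d_m(n-m+c)=O(p^n).
\end{equation}

\begin{prop}\label{prop:criterion}
We have $\lambda'(M)=0$ if and only if $\tilde M$ is finitely generated over $\Lambda(H)$. We have $\lambda''(M)=0$ if and only if $\tilde M$ is finitely generated over $\Lambda(\langle g\rangle)$ for all $g\in G\setminus H$.
\end{prop}
\begin{proof}
The first assertion follows from Lemma~\ref{lem:modp}. For the second we may assume that $M=\tilde M$ and $g=h^x\gamma^{p^t}$. Put $l_m=\ell(M_m/(g-1))$.

If $l_m$ is bounded, then $\bar M/(g-1)$ is finite, so $M$ is finitely generated over $\Lambda(\langle g\rangle)$. Conversely, suppose that $W=M/(g-1)$ is finitely generated over $\Zp$. For large $m$, the image of $T^{d_m}M$ lies in $p^2W$. The image of $\Phi_mM=(p+u^{-1}T^{d_m})M$ is then $pW$, and $l_m$ is bounded.

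The element $g$ acts on $F_m$ with order $r=p^{m-s-t}$ and fixed field $F_{s+t}$. Therefore
\begin{equation}\label{eq:det}
\det\nolimits_{F_{s+t}}(1-Xg\mid V_m)=\det\nolimits_{F_m}(1-X^rg^r\mid V_m).
\end{equation}
By \eqref{eq:power}, $g^r$ acts as $\zeta^x\gamma^{p^{m-s}}$, with $\zeta$ of order $p^{s+t}$. On $\bar M/T^a$, the map $g-1$ has finite kernel and cokernel. Lemma~\ref{lem:lattice} now gives
\[
l_m=d_{s+t}\sum_iv(1-\zeta^x\beta_{m,i})+O(1),\qquad\text{where }\beta_{m,i}^{p^s}=\alpha_{m,i}.
\]
This is bounded if no $\alpha_i$ is a root of unity. If some $\alpha_i$ has order $p^t$, it is unbounded for one of $x=1,\dots,p^{s+t}$.
\end{proof}

\subsection{Upper and lower bounds}
Write $f_M(n)=\mu(M)p^{2n}+\lambda(M)np^n$.

\begin{prop}\label{prop:upper}
We have $\ell(M_{G_n}/p^n)\le f_M(n)+O(p^n)$. If $M$ satisfies \emph{(W)}, there is $m_0$ such that, uniformly for all quotients $Q$ of $M_{G_n}$,
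\[
\ell(Q)\le f_M(n)+\ell\big(p^n(Q/\omega_{m_0})\big)+O(p^n).
\]
\end{prop}
\begin{proof}
By Lemma~\ref{lem:mu} we may assume that $M=\tilde M$. The submodules $M[\omega_m]$ are eventually equal to one submodule $M^0$. Let $\rho$ be its $\Lambda(\Gamma)$-rank. The module $M^*=M/M^0$ has no $p$-torsion, has the same $V_m$ as $M$ for large $m$, and satisfies $\lambda'(M^*)=\lambda'(M)-\rho$.

Take $m_0$ large and filter $Q$ by the $\omega_mQ$ for $m_0\le m\le n$. By \eqref{eq:euler},
\[
\ell\big(Q/(\omega_{m_0},p^n)\big)\le\rho np^n+O(p^n).
\]
For $m_0<m\le n$, multiplication by $\omega_{m-1}$ maps $(M^*_m)_{\Gamma_n}$ onto $\omega_{m-1}Q/\omega_mQ$. Let $L_m$ be the lattice attached to $M^*$. The quotient $M_m^*/L_m$ contributes at most $\lambda'(M^*)p^n+O(1)$ to the length. We claim that $L_m$ contributes at most
\[
d_m\big(nk_{n-m}+k(n-m+c)\big).
\]
Under (W), this follows by computing $\det(\gamma^{p^n}-1)$ with \eqref{eq:types}. If instead $p^nQ=0$, use the determinant only on the kernel of $L_m\to V_{m,n}$, and note that the image has length $nd_mk_{n-m}$ modulo $p^n$. Summing over $m$ with \eqref{eq:sums} proves both assertions.
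\end{proof}

The next bound allows for the relations that come from infinitely decomposed ramified primes.

\begin{prop}\label{prop:lower}
Fix finitely many $g_i\in G_{t_i}\setminus G_{t_i+1}$ and $y_i\in M$. Let $Q_n$ be the quotient of $M_{G_n}/p^n$ by the $\Lambda$-submodule generated by the $z_i=\nu_{n-t_i}(g_i)y_i$. Then $\ell(Q_n)\ge f_M(n)-O(p^n)$.
\end{prop}
\begin{proof}
In $M_{G_n}$, the element $z_i$ is fixed by $g_i$, so it has $O(p^n)$ translates under $G$. Let $p^r$ kill $M(p)$. Then $M(p)$ embeds in $M/p^r$, and Lemma~\ref{lem:mu} gives $\ell(Q_n/p^r)\ge\mu(M)p^{2n}-O(p^n)$. Let $\tilde Q_n$ be the corresponding quotient of $\tilde M$. Then $p^rQ_n$ maps onto $p^r\tilde Q_n$, and $\ell(\tilde Q_n/p^r)=O(p^n)$. So we may assume that $M=\tilde M$. With $a$ as in Lemma~\ref{lem:lattice}, we estimate $Q_n/T^{an}$ and $T^{an}Q_n$ separately.

Let $J=(p,T^a)\subset\Lambda(H)$. By Lemma~\ref{lem:modp}, $JM=pM+D$ for a finitely generated $\Lambda(H)$-submodule $D$. Hence $J^{l+1}M\subset p^{l+1}M+D$, and the kernel of $p^l:\bar M\to J^lM/J^{l+1}M$ is finitely generated over $\Lambda(H)$. So $J^lM/J^{l+1}M$ has $\Fp[[\Gamma]]$-rank at least $\lambda'$, and
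\[
\ell\big((M/J^jM)_{\Gamma_n}\big)\ge\mu_\Gamma(M/J^jM)\,p^n\ge j\lambda'p^n.
\]
For $g\in H$, we have $\nu_1(g^{p^{l-1}})\in J$ once $d_l\ge a$. So for $j=n-c$, the ideal $J^j$ contains $\omega_n$ and every $\nu_{n-t_i}(g_i)$ with $g_i\in H$. If $g_i\notin H$, then $\Lambda z_i$ has a bounded number of generators over $\Lambda(H)$. Its image modulo $J^j$ therefore has length $O(n^2)$. Thus
\[
\ell(Q_n/T^{an})\ge\ell(Q_n/J^j)\ge\lambda'np^n-O(p^n).
\]

Next, let $m_0<m\le n$ and let $L$ be the image of $M$ in $V_{m,n}$, which is a lattice. If $g_i\in H$, it acts on $L$ as a root of unity other than $1$, and $\nu_{n-t_i}(g_i)L=0$. If $g_i\notin H$, we may change the generator of $\langle g_i\rangle$ so that its image in $\Gamma$ is some $\gamma^{p^t}$. The element $g_i^{p^{n-t_i}}\in G_n$ acts as a power of $\gamma^{p^n}$. By \eqref{eq:types}, Proposition~\ref{prop:trace} applies to $g_i$ and to $\gamma$. It follows that $L/p^{n-c}$ is a quotient of $Q_n$.

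Hence $T^{an}\omega_{m-1}Q_n/T^{an}\omega_mQ_n$ maps onto $T^{an}\omega_{m-1}(L/p^{n-c})$, whose length is at least
\[
k_{n-m}\big((n-c)d_m-an-p^{m-1}\big).
\]
Summing over $m$ gives $\ell(T^{an}Q_n)\ge\lambda''np^n-O(p^n)$.
\end{proof}

\begin{remark}\label{rk:weights}
Let $c_j\in\Zp$ be arbitrary and $u=\prod_{j\ge1}(\gamma(\Phi_j)/\Phi_j)^{c_j}$. Let $\gamma$ act on $M=\Lambda(H)$ by $f\mapsto u\gamma(f)$. The value of $\gamma^{p^m}(\Phi_j)/\Phi_j$ at $\epsilon_m$ is $q^{p^m}$ if $j=m$, and $1$ otherwise. So $p^{-m}\log\alpha_{m,1}=c_m\log q$. Thus (W) can fail even for modules that are free of rank one over $\Lambda(H)$.
\end{remark}

\section{Estimating $\tilde e_n$ and $e_n$}

Let $\Y$ be the Galois group over $K$ of the extension defining $\X$, and let $\Y_n$ be the preimage of $G_n$. By class field theory, $A_n$ is the quotient of $\Y_n^{\rm ab}$ by its inertia subgroups. For each ramified prime of $K$, fix one inertia group $I\subset\Y$. It embeds in $G$, and its image is open or procyclic.

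If the image is open, the inertia above this prime has a bounded number of generators in $\Y_n^{\rm ab}$. The same holds for any finitely decomposed prime. Otherwise $I=\langle\tilde g\rangle$, with image $g\in G_t\setminus G_{t+1}$ for some $t$. By \eqref{eq:power}, the inertia is then generated by the $O(p^n)$ conjugates of $\tilde g^{p^{n-t}}$.

\begin{lemma}\label{lem:control}
The cokernel of $\X_{G_n}\to A_n$ has two generators and length $O(n)$. The kernel has $O(p^n)$ generators, and $O(1)$ generators under \emph{(FD)}.
\end{lemma}
\begin{proof}
Since $H_2(G_n,\Zp)=H_n^{\Gamma_n}=0$, the sequence $0\to\X_{G_n}\to\Y_n^{\rm ab}\to G_n^{\rm ab}\to0$ is exact. This gives the assertion on the kernel. We have $G_n^{\rm ab}=H_n/H_{2n+s}\times\Gamma_n$. Some prime ramifies in $K_\infty^H/K$, so some inertia group contains an element $g\notin H$. The quotient of $G_n^{\rm ab}$ by $g^{p^n}$ has length $O(n)$.
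\end{proof}

\begin{theorem}\label{thm:A}
The module $\X$ is torsion and $\tilde e_n=\mu(\X)p^{2n}+\lambda(\X)np^n+O(p^n)$.
\end{theorem}
\begin{proof}
By \cite[Theorem~1.10]{harris}, $\rank_{\Zp}\X_{G_n}=p^{2n}\rank_\Lambda\X+O(p^n)$. So Lemma~\ref{lem:control} shows that $\X$ is torsion. With Proposition~\ref{prop:upper}, it also gives the upper bound.

For the lower bound, let $I_\Y$ and $I_G$ be the augmentation ideals and $Y=(I_\Y)_\X$. Consider the crossed homomorphism $\delta:\Y\to Y$, $y\mapsto y-1$. It induces the standard exact sequence $0\to\X\to Y\to I_G\to0$ \cite[Chapter~V, \S6]{NSW}. If $\tilde h\in\Y$ lifts $h$, then $\Lambda\delta(\tilde h)$ maps isomorphically onto $\Lambda T$. Thus $M=Y/\Lambda\delta(\tilde h)$ sits in an exact sequence
\[
0\to\X\to M\to\Lambda(\Gamma)\to0.
\]
The modules $M$ and $\X$ have the same $p$-torsion and the same $V_m$, and $\lambda'(M)=\lambda'(\X)+1$. Hence $f_M(n)=f_\X(n)+np^n$.

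The map $\delta$ induces a $G$-homomorphism $\Y_n^{\rm ab}\to M_{G_n}$, and $\delta(\tilde g^{p^j})=\nu_j(g)\delta(\tilde g)$. Form $Q_n$ as in Proposition~\ref{prop:lower}, using the pairs $(g,\delta(\tilde g))$ from the procyclic inertia groups. Dividing further by the images of the other inertia groups lowers the length by $O(n)$. The resulting module receives a map from $A_n/p^n$. The cokernel of this map is a quotient of $(\ZZ/p^n)[\Gamma/\Gamma_n]$. Therefore $\tilde e_n\ge f_M(n)-np^n-O(p^n)$.
\end{proof}

\begin{theorem}\label{thm:B}
If \emph{(W)} holds, then $e_n=\mu(\X)p^{2n}+\lambda(\X)np^n+O(p^n)$. Under \emph{(FD)}, the converse is also true.
\end{theorem}
\begin{proof}
Let $Q$ be the image of $\X$ in $A_n$. On $Q/\omega_{m_0}$, multiplication by $p^{n-m_0}$ agrees with the norm element $\omega_n/\omega_{m_0}$. Hence
\begin{equation}\label{eq:genus}
p^n(Q/\omega_{m_0})\text{ is a subquotient of the $p$-class group of }K_{n,m_0}.
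\end{equation}
By Iwasawa's formula for $K_{\infty,m_0}/K_{0,m_0}$, its length is $O(p^n)$. Under (W), Proposition~\ref{prop:upper} now gives the upper bound for $e_n$. The lower bound follows from $e_n\ge\tilde e_n$.

Suppose that (FD) holds and (W) fails. Then some $\alpha_i$ has finite order $p^j$, and for each $C$ there are arbitrarily large $m$ with $v(\log\alpha_{m,i})\ge m+C$. Put $n=m+j$. On the image of $\X$ in $V_m$, the operator $\gamma^{p^n}-1$ has an eigenvalue of valuation at least $n+C$, and hence an elementary divisor of valuation at least $n+C$. So $\X_{G_n}$ maps onto $\cO_m/p^{n+C}\cong(\ZZ/p^{n+C})^{d_m}$. By Lemma~\ref{lem:control},
\[
e_n-\tilde e_n=\ell(p^nA_n)\ge C(d_m-O(1)).
\]
Thus $e_n-\tilde e_n$ is not $O(p^n)$.
\end{proof}

\section{The coefficient of $p^n$}

The main difficulty is the pseudo-null part of $\X(p)$. It contributes at the order $p^n$, and its contribution is not computed by a determinant. We shall instead compare consecutive layers by means of Frobenius.

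\subsection{Period rings}
Let $\cO^\flat$ be the ring of integers of the tilt $\mathbb C_p^\flat$. Put $\varepsilon=(1,\zeta_p,\dots)$ and $\varpi=\varepsilon-1$. Embed $\Lambda(H)$ in $W(\cO^\flat)$ by $h\mapsto[\varepsilon]$. Let $\varphi$ be Frobenius, and consider the Galois-stable subrings
\[
\cA_N=\Big\{\sum_{j\ge0}p^j[z_j]:\varpi^{Nj}z_j\in\cO^\flat\Big\}\subset W(\mathbb C_p^\flat),\qquad\varphi(\cA_N)=\cA_{pN}.
\]
We use the following standard facts; see \cite{win}, \cite{CC1} and \cite[Proposition~III.2.1]{CC2}.
\begin{enumerate}[(a)]
\item Fontaine's map $\theta_m=\theta\circ\varphi^{-m}:W(\cO^\flat)\to\cO_{\mathbb C_p}$ is surjective with kernel $(\Phi_m)$. If $d_m\ge2N$, it extends to an equivariant ring homomorphism $\cA_N\to\cO_{\mathbb C_p}$, with $\theta_m(\sum p^j[z_j])\equiv\theta_m([z_0])$ modulo $\epsilon_m^{d_m/2}$.
\item To $E$ is attached a complete discrete valuation ring $\bA_E\subset W(\mathbb C_p^\flat)$ with uniformizer $p$. It contains $\Lambda(H)$ and carries actions of $\varphi$ and $\Gal(E_\infty/E)$. Its residue field $\bE_E$ is finite and separable over $\Fp((T))$, and $\bA_E=\bigoplus_{0\le i<p}h^i\varphi(\bA_E)$.
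\item For large $m$, the map $z\mapsto\theta_m([z])$ induces an equivariant isomorphism $\cO_{\bE_E}/T^{d_m/2}\cong\cO_{E_m}/\epsilon_m^{d_m/2}$.
\item An element of $\bA_E$ with reduction in $\cO_{\bE_E}$ is congruent, modulo any given power of $p$, to an element of $\bA_E\cap\cA_N$ for some $N$. If $x\in\bA_E\cap\cA_N$, then $\theta_m(x)\in E_m$ for large $m$.
\end{enumerate}

Let $\cN$ be a $\sigma$-module over $\bE_E$ that has a matrix in $\GL_k(\cO_{\bE_E})$. By (c), it lifts approximately to $\sigma$-modules $L_m$ over $\cO_{E_m}$, and Proposition~\ref{prop:limit} applies to these. We call the resulting multiset $\{\alpha_i\}$ the \emph{spectrum} of $\cN$, and we call $\cN$ \emph{pure} if all the $\alpha_i$ are equal. A change of basis has denominators of valuation $O(p^{-m})$ at level $m$. So the last assertion of that proposition shows that the spectrum is independent of all choices. It is additive in exact sequences, and the spectrum of $\Hom(\cN,\cN')$ consists of the quotients $\alpha_j'/\alpha_i$.

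The next lemma is modelled on the decomposition theorems for $p$-adic differential modules.

\begin{lemma}\label{lem:split}
Let $P$ be a $\Lambda$-module that is killed by $p^a$ and finitely generated over $\Lambda(H)$. For suitable $E$ and $t$, we have $\bA_E\otimes_{\Lambda(H)}P=\bigoplus_i\cP_i$. Here each $\cP_i$ is a quotient of a $\sigma$-module over $\bA_E$ whose matrix has entries in some $\cA_N$ and reduces to a pure matrix in $\GL_{k_i}(\cO_{\bE_E})$.
\end{lemma}
\begin{proof}
Let $\cN$ be as above. If $1$ is not in its spectrum, then $\sigma-1$ is surjective on $\cN$. Indeed, by Corollary~\ref{cor:inverse} and (c), an equation $(\sigma-1)x=y$ has arbitrarily good approximate solutions in a fixed lattice, and lattices are compact.

Suppose that $\cN$ is not pure, and enlarge $E$ and $t$ as in Lemma~\ref{lem:flag}. For large $m$, split $L_m[1/p]=V'\oplus V''$ according to whether an eigenvalue tends to $\alpha_1$ or not. Put $L'=L_m\cap V'$ and $L''=L_m/L'$. A linear section of $L_m\to L''$ is made equivariant by solving an equation $(\sigma-1)x=y$ with $y\in\Hom(L'',L')$. By Corollary~\ref{cor:inverse}, the projector onto $V'$ therefore lies in $\epsilon_m^{-c}\End(L_m)$. Transport these projectors by (c) and pass to a convergent subsequence. The limit is an idempotent of $\cN$ commuting with $\sigma$. Its characteristic polynomial shows that it is neither $0$ nor $1$. By induction, after enlarging $E$ and $t$, the module $\cN$ is a direct sum of pure modules $\cN_i$ with distinct spectral values.

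Apply this to $\cN=\cP/p$, where $\cP=\bA_E\otimes P$. Choose a free $\bA_E$-module mapping onto $\cP$, isomorphically modulo $p$, and lift $\sigma$ to it. The matrix of $\sigma$ is block diagonal modulo $p$. Since $\sigma-1$ is surjective on $\Hom(\cN_i,\cN_j)$ for $i\ne j$, successive changes of basis $1+p^lU$ make it block diagonal modulo $p^a$. Different blocks have no common simple subquotient, so $\cP$ splits accordingly. Finally, use (d) to alter the blocks modulo $p^a$.
\end{proof}

A \emph{lattice} in an $\bA_E$-module of finite length is a finitely generated $\Lambda(H)$-submodule $L$ such that $L[1/T]$ is the whole module. We call a sequence $z_n$ \emph{negligible} if $z_n\in T^{-cn}\omega_nL$ for some $c$ and all large $n$. This does not depend on $L$.

\begin{lemma}\label{lem:interpolate}
Let $x_n\in\bA_E\cap\cA_N$ satisfy $v(\theta_m(x_n))\ge n-c$ for $m_0<m\le n$. Then $x_n$ is negligible in $\bA_E/p^a$.
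\end{lemma}
\begin{proof}
We may assume that $c\ge0$ and $m_0\ge a+c$. Write $[\varpi]^{Nn}x_n=x'+p^nx''$ with $x'\in W(\cO^\flat)$ and $x''\in\cA_N$. By (a), $x'\in(\Phi_m,p^{n-c})$ for $m_0<m\le n$. By \eqref{eq:bezout}, $p^{n-m_0}x'\in(\Psi,p^{n-c})$. As $W(\cO^\flat)/\Psi$ has no $p$-torsion, $x'\in(\Psi,p^a)$.

We have $[\varpi]^{p^a}\equiv T^{p^a}\pmod{p^a}$. Hence $T^{c'n}x_n/\omega_n$ lies in the intersection of $\bA_E/p^a$ with $W(\cO^\flat)/p^a$. This intersection lies in a lattice, because its graded pieces for the $p$-adic filtration lie in $\cO_{\bE_E}$.
\end{proof}

\subsection{Pseudo-null modules}

\begin{prop}\label{prop:null}
If $P=P(p)$ and $\mu(P)=0$, then $\ell(P_{G_n})=\kappa p^n+O(n)$ for some real $\kappa$.
\end{prop}
\begin{proof}
For large $r$, the module $T^rP$ has no $T$-torsion. Filtering it by its $p^j$-torsion and using Lemma~\ref{lem:modp}, we see that it is finitely generated over $\Lambda(H)$. So $P[T^r]\oplus T^rP$ has finite index in $P$, and passing to this submodule changes $\ell(P_{G_n})$ by $O(1)$. The first summand is killed by $\omega_n$ for large $n$ and is covered by the classical theory over $\Lambda(\Gamma)$. We may therefore assume that $P[T]=0$ and that Lemma~\ref{lem:split} applies. Put $\cP=\bA_E\otimes P$.

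\emph{Step 1: $\gamma^{p^n}$ is nearly a scalar on $\cP_i$.} Let $\alpha$ be the spectral value of the $i$-th block, and let $S_n$ be the matrix of $\gamma^{p^n}$ on that block. Its entries lie in $\cA_N$. For $m_0<m\le n$, Proposition~\ref{prop:limit} shows that the eigenvalues of $\theta_m(S_n)$ are congruent to $\alpha^{p^{n-m}}$ modulo $p^{n-c}$. Apply Proposition~\ref{prop:trace} to the module of endomorphisms. It shows that $\theta_m(S_n)$ is central modulo $p^{n-c'}$. Hence
\[
\theta_m(S_n)\equiv\alpha^{p^{n-m}}\pmod{p^{n-c'}}.
\]
Let $x_{i,n}$ be the top left entry of $S_n$. Since $\theta_m\circ\varphi=\theta_{m-1}$, Lemma~\ref{lem:interpolate} shows that
\begin{equation}\label{eq:frob}
S_n-x_{i,n}\quad\text{and}\quad x_{i,n}-\varphi(x_{i,n-1})\quad\text{are negligible modulo }p^a.
\end{equation}
By (d) and the same lemma, $\gamma^{p^n}z-z$ is negligible for each fixed $z\in\bA_E\cap\cA_N$. Inverting $T$, we get this for every $z\in\bA_E/p^a$. Let $x_n$ be the linear operator on $\cP$ that acts on $\cP_i$ as $x_{i,n}$. It follows that $\gamma^{p^n}y-x_ny$ is negligible for each fixed $y\in\cP$.

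\emph{Step 2: reduction to cyclic modules.} For lattices $L$ and $L'$, let $[L:L']$ be their relative length. For a linear operator $x$, put
\[
I_n(L,x)=[L:\omega_nL+(x-1)L].
\]
Replacing $L$ by another fixed lattice changes $I_n$ by $O(1)$, uniformly in $x$. Altering the generators of $(x-1)L$ by negligible sequences changes it by $O(n)$, since $[T^{-cn}\omega_nL:\omega_nL]=O(n)$.

Let $B$ be the $\Lambda(H)$-span of a basis of $\bA_E/p^a$ over $(\ZZ/p^a)((T))$, and let $e$ be the size of this basis. Let the $y_j$ generate $P$ over $\Lambda(H)$, and put $L=B\otimes P$. As $\gamma^{p^n}$ is linear on $P/\omega_n$, Step 1 gives
\[
e\,\ell(P_{G_n})=\Big[L:\omega_nL+\sum_jB(\gamma^{p^n}-1)y_j\Big]=I_n(L,x_n)+O(n).
\]
Now write each $\cP_i$ as a direct sum of cyclic $\bA_E$-modules. Up to $O(n)$, the right side becomes a finite sum of terms $g(n)=I_n(D,x_{i,n})$, where $D$ is a lattice in some $\bA_E/p^j$ with $j\le a$.

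\emph{Step 3: scaling.} By (b), $D'=\bigoplus_{0\le l<p}h^l\varphi(D)$ is a lattice. Since $\varphi(\omega_n)=\omega_{n+1}$, we have $I_{n+1}(D',\varphi(x))=pI_n(D,x)$. With \eqref{eq:frob}, this gives $g(n+1)=pg(n)+O(n)$. So $g(n)/p^n$ converges, with error $O(np^{-n})$.
\end{proof}

\subsection{The three-term formula}
Call a sequence $U_n$ of finitely generated $\Zp$-modules \emph{small} if the number of generators is bounded. Say that $U_n$ has \emph{size} $u(n)$ if, for some $C$, the sequence $p^{Cn}U_n$ is small and $\ell(U_n/p^{Cn})=u(n)+O(n)$. Any larger $C$ then works as well, and small sequences have size $0$.

Size is additive in short exact sequences $0\to U_n'\to U_n\to U_n''\to0$. Indeed, if the outer terms have sizes, then $p^{Cn}U_n$ is small for large $C$. The kernel of $U_n'/p^{Cn}\to U_n/p^{Cn}$ is then small and killed by $p^{Cn}$, so it has length $O(n)$. Likewise, size is unchanged by maps with small kernel and cokernel.

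\begin{prop}\label{prop:size}
Let $M$ be a torsion $\Lambda$-module with $\lambda''(M)=0$ and with $\rank_{\Zp}M_{G_n}$ bounded. Then $M_{G_n}$ has size $f_M(n)+\kappa p^n$ for some real $\kappa$.
\end{prop}
\begin{proof}
Fix a large $m_0$ and put $\Psi=\omega_n/\omega_{m_0}$. By Lemma~\ref{lem:lattice} and \eqref{eq:types}, for $m_0<m\le n$ the group $M_m(p)$ has bounded exponent and $(M_m)_{\Gamma_n}$ is killed by $p^{O(n)}$. By \eqref{eq:bezout},
\begin{equation}\label{eq:exponent}
(M/\Psi)(p)\text{ and }(M/\Psi)_{\Gamma_n}\text{ are killed by }p^{O(n)}.
\end{equation}
Let $P$ be the largest submodule of $M$ with $\mu(P)=0$ and $\dim P[1/p]<\infty$.

Assume first that $P=0$. The hypothesis on ranks shows that $M/\omega_m$ is torsion over $\Lambda(\Gamma)$. By \eqref{eq:euler}, so is $M[\omega_m]$, which therefore vanishes. Thus $H_1(G_n,M)=(M/\omega_n)^{\Gamma_n}$, and this group has bounded rank.

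We claim that it is small. Its $p$-torsion has length at most $\ell(H_2(G_n,M/p))+\ell(H_1(G_n,M[p]))$. For an $\Omega$-module $N$, the group $H_2(G_n,N)\cong N^{G_n}$ lies in the maximal finite submodule of $N$. This bounds the first term. The module $M[p]$ is torsion-free over $\Omega$. As $\Omega$ is Auslander regular of dimension two, $M[p]$ has finite index in its bidual, which is free. This bounds the second term and proves the claim.

Multiplication by $\omega_{m_0}$ gives an exact sequence of $\Gamma_n$-modules
\[
0\to M/\Psi\to M/\omega_n\to M/\omega_{m_0}\to0.
\]
The last term is a fixed torsion $\Lambda(\Gamma)$-module. Its $\Gamma_n$-invariants are small, and its coinvariants have size $\mu_\Gamma(M/\omega_{m_0})p^n$. The group $(M/\Psi)^{\Gamma_n}$ is finite and small, so it has length $O(n)$ by \eqref{eq:exponent}. Hence the size of $(M/\Psi)_{\Gamma_n}$ is the $\Gamma_n$-Euler characteristic of $M/\Psi$.

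This module is filtered by the $M_m$ for $m_0<m\le n$. For these $m$ we have $\tilde M[\Phi_m]=0$, so \eqref{eq:euler} and Lemma~\ref{lem:lattice} give $\mu_\Gamma(M_m)=\mu(M)d_m+\lambda'$. The Euler characteristic is therefore
\[
\sum_{m_0<m\le n}\Big((\mu(M)d_m+\lambda')p^n+d_m\sum_iv(\alpha_{m,i}^{p^{n-m}}-1)\Big).
\]
No $\alpha_i$ is a root of unity and $m_0$ is large, so the inner sum equals $w(n-m)$, where $w(j)=\sum_iv(\alpha_i^{p^j}-1)=O(j+1)$. Finally,
\[
\sum_{m_0<m\le n}d_mw(n-m)=(p-1)p^{n-1}\sum_{j\ge0}p^{-j}w(j)+O(n).
\]
This settles the case $P=0$.

In general, $M/P$ falls under that case and has the same $\mu$, $\lambda'$ and $\lambda''$ as $M$. The groups $H_1(G_n,M/P)$ and $H_i(G_n,P/P(p))$ are small. So the size of $M_{G_n}$ is that of $(M/P)_{G_n}$ plus $\ell(P(p)_{G_n})$. Proposition~\ref{prop:null} finishes the proof.
\end{proof}

\begin{theorem}\label{thm:C}
If \emph{(FG)} and \emph{(FD)} hold, then $e_n=\mu(\X)p^{2n}+\lambda(\X)np^n+\kappa p^n+O(n)$ for some real $\kappa$.
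\end{theorem}
\begin{proof}
By Lemma~\ref{lem:control} and Propositions~\ref{prop:criterion} and~\ref{prop:size}, $A_n$ has size $f_\X(n)+\kappa p^n$. It remains to show that $A_n$ is killed by $p^{O(n)}$. It is enough to do so for the image $Q$ of $\X$. The group $\omega_{m_0}Q$ is a quotient of $(\X/\Psi)_{\Gamma_n}$, to which \eqref{eq:exponent} applies. For $Q/\omega_{m_0}$, use \eqref{eq:genus} and the classical fact that the $p$-class groups in a $\Zp$-extension have exponent $p^{O(n)}$.
\end{proof}

Applying Proposition~\ref{prop:size} to $\X/p^j$ gives a result that needs no hypothesis on $\X$.

\begin{corollary}
Assume \emph{(FD)}. For each $j\ge1$ there is a real $\kappa_j$ with $\ell(A_n/p^j)=\mu(\X/p^j)p^{2n}+\kappa_jp^n+O(n)$.
\end{corollary}

\section{An example}\label{S:example}

Following Hachimori and Sharifi \cite{HS}, we use Kida's formula in a CM tower to obtain a module $\X$ of positive $\Lambda(H)$-rank. Let $p=3$ and let $C_f$ be the cyclic cubic field of conductor $f$. Let $\mathcal L$ be the maximal pro-$3$ extension of $\QQ$ unramified outside $\{3,31\}$.

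\begin{prop}\label{prop:example}
Let $K=C_{31}(\mu_5)$ and $K_\infty=\mathcal L(\mu_5)$. This is a non-abelian $\ZZ_3\rtimes\ZZ_3$-extension in which the only prime of $K$ above $3$ is totally ramified. The module $\X$ is free of rank $6$ over $\Lambda(H)$, and
\[
e_n=6\cdot3^n-2n-4\qquad(n\ge0).
\]
\end{prop}
\begin{proof}
The non-zero cubes modulo $31$ are the residues $\pm2^i$. In particular, $3$ and $19$ are not cubes.

\emph{The group.} The Frattini quotient of $\mathcal G=\Gal(\mathcal L/\QQ)$ corresponds to $C_9C_{31}$, and neither $3$ nor $31$ decomposes in this field. So both decomposition groups equal $\mathcal G$. From the prime $31$ we get generators $h_0,\gamma$ with $\gamma h_0\gamma^{-1}=h_0^{31}$, where $h_0$ generates inertia. Leopoldt's conjecture holds for the $n$-th layer of the cyclotomic $\ZZ_3$-extension of $\QQ$, by Brumer's theorem. Class field theory over that layer then gives an inertia group of order $3^{n+1}$ at $31$. Hence $\mathcal G\cong\ZZ_3\rtimes\ZZ_3$.

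The inertia field at $3$ is abelian over $\QQ$ and unramified outside $31$, so it is $C_{31}$. Choose $\gamma$ fixing $C_{31}$. With $K'=\QQ(\mu_5)$ and $\mathcal G=\Gal(K_\infty/K')$, we then have $G=\langle h_0^3\rangle\rtimes\Gamma$. In this proof, $T$ and $\omega_m$ refer to $h_0$. Let $\Delta=\Gal(K'/\QQ)$. Since $3$ is inert in $K'$, an inertia group at $3$ in $\Y$ is normalized by a lift of $\Delta$. It embeds in $G$, so it is centralized by that lift. Thus inertia at $3$ contributes only to the trivial $\Delta$-component.

\emph{The plus part.} The trivial component of $\X$ vanishes by the maximality of $\mathcal L$. The quadratic component of $\X_{\mathcal G}$ is a quotient of the same component of the $3$-part of the ray class group of $\QQ(\sqrt5)$ modulo $31$. That component vanishes, because $(1+\sqrt5)/2\equiv19$ modulo a prime above $31$. So $\X=\X^-$ is a module over $\mathcal R=\ZZ_3[\Delta]^-=\ZZ_3[\sqrt{-1}]$.

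\emph{The minus part.} The cyclotomic Iwasawa module of $K'$ is zero. So $\X/T$ is generated by the inertia groups at the four primes above $31$, which $\Delta$ permutes transitively. Hence $\X$ is cyclic over $\mathcal R[[T]]$.

Let $W_m$ be the minus Iwasawa module of the fixed field of $h_0^{3^m}$. It is a quotient of $\X$ killed by $\omega_m/T$. In Kida's formula \cite{kida}, the base term vanishes here, and each conjugate pair of primes above $31$ contributes its ramification index minus one. So $W_m$ has $\ZZ_3$-rank $2(3^m-1)$. It follows that
\[
\X\cong\mathcal R[[T]],\qquad W_m=\X/(\omega_m/T).
\]
In particular, $\X$ is free of rank $6$ over $\Lambda(H)$. For $g\notin\langle h_0\rangle$, the minus $3$-class group of the fixed field of $\langle h_0^{3^m},g\rangle$ is $W_m/(g-1)$.

Let $\gamma$ multiply a generator of $\X$ by $u\equiv1+zT\pmod{(3,T^2)}$, where $z\in\mathbb F_9$. We claim that $z\notin\mathbb F_3$. Otherwise, choose an integer $x\equiv-z$, and let $K''/K'$ be the cubic extension fixed by $h_0^3$ and $h_0^x\gamma$. It is ramified at every prime above $31$. Its minus $3$-class group is $\mathcal R[\zeta_3]/\epsilon_1^j$ with $j\ge2$. So every $h_0$-invariant class in this group lies in the image of $h_0-1$.

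Let $\mathfrak L$ be the prime of $K''$ above $\pi=2-\zeta_5$, an element of norm $31$. Then $(\mathfrak L/\bar{\mathfrak L})^N=(y)\mathfrak b^{h_0-1}$ for some $y$, some ideal $\mathfrak b$ and some $N$ prime to $3$. Take norms to $K'$, divide by the complex conjugate, and raise to the tenth power to remove the unit. We find that $(\pi/\bar\pi)^{20N}$ is a norm from $K''$. It is therefore a cube modulo the ramified prime $(31,\zeta_5-4)$. But $\pi/\bar\pi\equiv1/3$ modulo that prime, which is a contradiction.

\emph{The class numbers.} The element $\gamma^{3^{m-1}}$ acts on $\X/\Phi_m$ as the norm $\beta_m$ of $u(\epsilon_m)$ down to $\mathcal R[\zeta_3]$. Coleman's norm operator acts modulo $3$ by cubing coefficients, so $\beta_m\equiv1+z^{3^{m-1}}\epsilon_1\pmod{\epsilon_1^2}$. As $z\notin\mathbb F_3$, we have $v(\beta_m-\zeta)=1/2$ for all $\zeta\in\mu_3$. Hence $v(\beta_m^{3^j}-1)=j+1/2$ for all $j\ge0$. Since $A_n=(W_{n+1})_{\Gamma_n}$,
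\[
e_n=\sum_{m=1}^{n+1}2d_m\big(n+1-m+\tfrac12\big)=6\cdot3^n-2n-4.\qedhere
\]
\end{proof}

By Theorem~\ref{thm:A}, $\lambda(\X)=0$ in this example, so (FG) holds. As (FD) holds too, the error term in Theorem~\ref{thm:C} cannot be improved.

The example also satisfies the hypotheses of \cite[Corollary~5.3]{lei} and \cite[Theorem~3.2.1]{LL}, which would give $e_n=6n3^n+O(3^n)$. The argument in \cite{lei} takes the irreducible factors of the characteristic polynomial of $\gamma$ on $\X_{H_m}$ to have bounded degree. By \eqref{eq:det}, however, the eigenvalues of $\gamma$ on $V_m$ are stable under multiplication by $\mu_{p^{m-s}}$. These degrees are therefore unbounded whenever $\tau>0$.

\end{document}
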